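\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}.}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\ext}{ext}
\newcommand\CA{{\mathcal A}}
\newcommand\CF{{\mathcal F}}
\newcommand\CN{{\mathcal N}}
\newcommand\CO{{\mathcal O}}
\newcommand\CR{{\mathcal R}}
\newcommand\CS{{\mathcal S}}
\newcommand\CV{{\mathcal V}}
\newcommand\CW{{\mathcal W}}

\begin{document}

\begin{center}
{\Large\bf Exact Deformation of Dijkgraaf-Vafa Relation\\[2pt]
for General $\CN=2$ Prepotentials}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The effective superpotential of the $U(N)$ gauge model with $\CN=2$ supersymmetry spontaneously broken to $\CN=1$ has been computed for single trace prepotentials. We determine it for an arbitrary polynomial prepotential, for any pattern of gauge symmetry breaking, and to all orders in the inverse magnetic Fayet-Iliopoulos parameter $1/m$. It is governed by a matrix model whose action is a finite difference of the prepotential, with step proportional to $1/m$. The overall $U(1)$ always decouples. For a single trace, the deformation reported earlier cancels against a tadpole. Conversely, under explicit nondegeneracy conditions, every other prepotential does deform the Dijkgraaf-Vafa relation, apart from quadratic terms and a rescaling of the $U(1)$. For a general gauge group, the four-gaugino term of order $1/m^2$ is the WDVV associator of the prepotential. Its vanishing singles out $u(N)$ among the gauge algebras with one $u(1)$ factor.
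\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Much of our exact knowledge of the vacua of $\CN=1$ gauge theories is encoded in the effective superpotential of the gluino condensate \cite{VY}. For $U(N)$ with an adjoint chiral superfield and a single trace superpotential, the Dijkgraaf-Vafa relation \cite{DV} expresses this function through the planar free energy of a matrix model. The relation has been derived from supergraphs \cite{DGLVZ} and from the generalized Konishi anomaly \cite{CDSW}.

The same field content arises when $\CN=2$ supersymmetry is spontaneously broken to $\CN=1$ by electric and magnetic Fayet-Iliopoulos terms \cite{APT,FIS}. One gauge invariant function, the prepotential, then fixes both the superpotential and the gauge kinetic term. The $\CN=1$ model is recovered as the magnetic parameter $m$ goes to infinity \cite{Fujiwara}. Itoyama and Maruyoshi \cite{IM1} asked how the Dijkgraaf-Vafa relation changes at finite $m$, and gave a correction of order $1/m$ for a single trace prepotential and unbroken $U(N)$. Their sequel \cite{IM2} treats broken vacua and shows that no higher power of $1/m$ appears (for a review see \cite{review}). Ferrari \cite{Ferrari} and Aganagic et al.\ \cite{ABSV} solved the $\CN=1$ model with independent single trace superpotential and gauge kinetic function.

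The single trace case is, however, exceptional. David, Gava and Narain \cite{DGN} had observed that its field dependent gauge coupling is removed in the chiral ring by shifting the adjoint field by a gaugino bilinear, and the same follows from a remark in \cite{ABSV}. To learn whether broken $\CN=2$ supersymmetry really deforms the relation, one needs the general prepotential. This contains products of traces. Multi-trace superpotentials with a constant gauge coupling were treated in \cite{multi}, which corresponds to $m=\infty$.

In this letter, we solve the model at finite $m$ for an arbitrary polynomial prepotential. The result is eq.~(\ref{main}). It includes the abelian field strengths and in general contains all powers of $1/m$. We then determine when the dependence on $m$ disappears. Our derivation uses the auxiliary Grassmann coordinate of \cite{CDSW}, the shift of \cite{DGN} and the linearization of traces of \cite{DDSW,multi}. Matrix model couplings with auxiliary components appear in \cite{ABSV}.

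We set up the model in the next section and derive eq.~(\ref{main}) in section III, where we also compare it with \cite{IM1,IM2}. Section IV gives an example in closed form. In section V, we show that the absence of deformation in a single vacuum forces the prepotential to take the form (\ref{rigid}). In the final section, we relate the deformation to the WDVV equations and consider other gauge groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $U(N)$ gauged model with a general prepotential}

The model of \cite{FIS} is specified by a gauge invariant prepotential $\CF(\Phi)$ and three real parameters $(e,m,\xi)$. Around its $\CN=1$ vacua, an $SU(2)_R$ rotation moves $\xi$ into the superpotential and replaces $e$ by $\epsilon=e\pm i\xi$ \cite{Fujiwara,IM2}. The chiral part of the action is $\int d^4x\,d^2\theta\,L$ with
\begin{equation}
L=\epsilon\Tr\Phi+mD\CF-\frac i4\frac{\partial^2\CF}{\partial\Phi^a\partial\Phi^b}\CW^{a\alpha}\CW^b_\alpha ,
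\qquad
D\CF=\frac{d}{dx}\CF(\Phi+x{\bf 1})\Big|_{x=0}.
\end{equation}
The normalization of the $U(1)$ generator has been absorbed into $(e,m,\xi)$.

In the chiral ring, the matrices $\CW_\alpha$ anticommute with each other and commute with $\Phi$. We rescale them to $\lambda_\alpha$ such that $\lambda_1\lambda_2=-\CW^\alpha\CW_\alpha/64\pi^2$, and write
\begin{equation}
p_k=\Tr\Phi^k,\qquad \chi_{\alpha,k}=\Tr\lambda_\alpha\Phi^k,\qquad v_k=\Tr\lambda_1\lambda_2\Phi^k ,
\end{equation}
with $p_0=N$ and $v_0=S$. Let us also introduce
\begin{equation}
f=m\CF+\frac\epsilon2\Tr\Phi^2,\qquad \kappa=\frac{16\pi^2i}{m},\qquad \tau_0=-\kappa\epsilon .
\end{equation}
We take $f$ to be any polynomial in finitely many $p_k$, $k\ge1$, and denote its derivatives with respect to them by $f_k,f_{kl}$. If its degree in $\Phi$ exceeds $N$, the expression in traces is part of the definition of the model. The chiral Lagrangian becomes
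\begin{gather}
L=W+\kappa\,\CO+\tau_0S,\qquad W=Df=\sum_kkf_k\,p_{k-1},\label{L}\\
\CO=\frac{\partial^2f}{\partial\Phi^a\partial\Phi^b}\lambda_1^a\lambda_2^b
=\sum_kk(k-1)f_k\,v_{k-2}+\sum_{k,l}kl\,f_{kl}\,\chi_{1,k-1}\chi_{2,l-1}.\label{O}
\end{gather}
The $\CN=1$ limit is $\kappa\to0$ with $f$ and $\tau_0$ fixed.

Consider a classical vacuum with distinct eigenvalues $a_1,\dots,a_r$ of multiplicities $N_1,\dots,N_r$, so that $p_k^{cl}=\sum_iN_ia_i^k$. The vacuum condition is $V'(a_i)=0$, where
\begin{equation}
V(z)=\sum_{k\ge1}\frac{\partial W}{\partial p_k}(p^{cl})\,z^k,\qquad
\frac{\partial W}{\partial p_k}=(k+1)f_{k+1}+Df_k .\label{V}
\end{equation}
We assume that the vacuum is \emph{nondegenerate}: $V''(a_i)\neq0$, and the Hessian of $W$ as a function of $a_1,\dots,a_r$ is invertible. The fluctuations of $\Phi$ are then massive.

Following \cite{CDSW}, we collect the one-point functions with the help of Grassmann variables $\psi_\alpha$:
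\begin{align}
\CR(z,\psi)&=\Big\langle\Tr\frac{(\lambda_1-\psi_1)(\lambda_2-\psi_2)}{z-\Phi}\Big\rangle=\sum_{k\ge0}\frac{\CR_k(\psi)}{z^{k+1}},\\
\CS_i(\psi)&=\oint_{a_i}\frac{dz}{2\pi i}\,\CR(z,\psi)=S_i-\psi_1w_{2i}-w_{1i}\psi_2+\psi_1\psi_2N_i .\label{periods}
\end{align}
Here $S_i$ and $w_{\alpha i}$ are the glueball superfield and the abelian field strength of $U(N_i)$. With $\int d^2\psi\,\psi_1\psi_2=1$, any function $F$ obeys
\begin{equation}
\int d^2\psi\,F(\CS)=\sum_iN_i\frac{\partial F}{\partial S_i}-\sum_{i,j}\frac{\partial^2F}{\partial S_i\partial S_j}w_{1i}w_{2j}.\label{DVform}
\end{equation}
For $\kappa=0$ and single trace $W$, the Dijkgraaf-Vafa relation \cite{DV,CDSW} states that $W_{eff}-\tau_0S$ equals (\ref{DVform}), with $F$ the planar free energy of the matrix model with potential $W$.

We work in the standard framework of \cite{CDSW}. The $S_i$ and $w_{\alpha i}$ are independent variables, and $W_{eff}$ is a formal power series in them, apart from the Veneziano-Yankielowicz logarithms. Expectation values of chiral operators factorize, and $\partial W_{eff}/\partial c=\langle\partial L/\partial c\rangle$ for every coupling $c$. The generalized Konishi anomaly is
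\begin{equation}
\CR(z,\psi)^2=\Big\langle\Tr\frac{(\lambda_1-\psi_1)(\lambda_2-\psi_2)}{z-\Phi}\,\frac{\partial L}{\partial\Phi}\Big\rangle .\label{Konishi}
\end{equation}
The left hand side comes from the measure. As in \cite{IM1,Ferrari}, the field dependent gauge coupling enters through the classical variation on the right.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The generalized Konishi anomaly and the effective superpotential}

Let us begin by rewriting $L$. We shift the spectral parameter by a nilpotent amount,
\begin{equation}
\rho(z,\psi)=\CR(z-\kappa\psi_1\psi_2,\psi)=\sum_{k\ge0}\frac{\mu_k(\psi)}{z^{k+1}},\qquad
\mu_k=\CR_k+\kappa k\,\psi_1\psi_2\,v_{k-1}.\label{shift}
\end{equation}
Since $\rho-\CR$ is a total derivative in $z$, the periods of $\rho$ are again $\CS_i$. The top components of its moments are
\begin{equation}
u_k=\int d^2\psi\,\mu_k=p_k+\kappa k\,v_{k-1}.\label{u}
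\end{equation}
It follows that
\begin{equation}
u_k-\kappa k\mu_{k-1}(\psi)=p_k+\kappa k\,(\psi_1\chi_{2,k-1}+\chi_{1,k-1}\psi_2)-\kappa k\,\psi_1\psi_2\,u_{k-1}.
\end{equation}
We substitute this for the $k$-th argument of $f$ and expand to second order:
\begin{align}
-\frac1\kappa\int d^2\psi\,f\big(u_k-\kappa k\mu_{k-1}(\psi)\big)
&=\sum_kkf_k\,u_{k-1}+\kappa\sum_{k,l}kl\,f_{kl}\,\chi_{1,k-1}\chi_{2,l-1}\nonumber\\
&=W+\kappa\,\CO .\label{key}
\end{align}
The last step uses (\ref{u}) and (\ref{O}). This identity leads us to the function
\begin{equation}
A(\mu;u,J)=\frac{f(u_k)-f(u_k-\kappa k\mu_{k-1})}{\kappa}+\sum_{k\ge1}J_k\mu_k ,\label{A}
\end{equation}
with one pair of $\psi$-independent parameters $(u_k,J_k)$ for each argument of $f$. The term $f(u_k)$ drops out of the $\psi$ integral and serves to make $A$ polynomial in $\kappa$.

We now turn to eq.~(\ref{Konishi}). By factorization, $L$ may be replaced there by its linearization around the expectation values of the traces. Write this linearization as $\delta L=\sum_k\int d^2\psi\,\ell_k(\psi)\,\delta\CR_k(\psi)$ and let $\ell(z,\psi)=\sum_k\ell_k(\psi)z^k$. The factor $(\lambda_1-\psi_1)(\lambda_2-\psi_2)$ is a Grassmann delta function. The linearized Lagrangian is therefore $\Tr\ell(\Phi,\lambda)$, and inside (\ref{Konishi}) we may set $\lambda=\psi$ in its derivative. We obtain
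\begin{equation}
\CR(z,\psi)^2=\big[\ell'(z,\psi)\,\CR(z,\psi)\big]_- ,\label{loop0}
\end{equation}
where the prime is $\partial_z$ and $[\ ]_-$ keeps the negative powers in the expansion at large $z$.

To find $\ell$, we vary (\ref{key}) and use $\delta u_k=\int d^2\psi\,\delta\mu_k$. This gives
\begin{equation}
\delta(W+\kappa\CO)=\sum_{k\ge0}\int d^2\psi\,\frac{\partial A}{\partial\mu_k}\,\delta\mu_k ,
\qquad\text{provided that}\qquad
J_k=\int d^2\psi\,\frac{\partial A}{\partial u_k}.\label{J}
\end{equation}
Let $\CV(z)=\sum_k(\partial A/\partial\mu_k)z^k$. As $\mu_k=\oint\frac{dz}{2\pi i}(z+\kappa\psi_1\psi_2)^k\CR$, we have $\ell'(z)=\CV'(z+\kappa\psi_1\psi_2)$. The projection $[\ ]_-$ commutes with translations, so (\ref{loop0}) becomes
\begin{equation}
\rho(z)^2=\big[\CV'(z)\rho(z)\big]_-,\qquad \oint_{a_i}\frac{dz}{2\pi i}\,\rho(z)=\CS_i .\label{loop}
\end{equation}
At given $(u,J)$, the variable $\psi$ enters these equations only through $\CS_i$.

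Eq.~(\ref{loop}) is the planar loop equation of the multi-trace matrix model
\begin{equation}
e^{-F(S_i;u,J)/g_s^2}\simeq\int\frac{dX}{\rm vol}\;e^{-A(\mu;u,J)/g_s^2},\qquad \mu_k=g_s\tr X^k ,\label{MM}
\end{equation}
with $S_i/g_s$ eigenvalues near $a_i$ and $g_s\to0$. In particular $\mu_0=\sum_iS_i$. The function $\CV$ is the mean field potential \cite{DDSW}. At $\mu=0$ it reduces to
\begin{equation}
\CV_0(z)=\sum_k\big(kf_k(u)z^{k-1}+J_kz^k\big).
\end{equation}
The classical values of (\ref{u}) and (\ref{J}) are
\begin{equation}
u_k=p_k^{cl},\qquad J_k=Df_k(p^{cl}),\label{cl}
\end{equation}
and there $\CV_0'=V'$ by (\ref{V}). For nearby $(u,J)$, $\CV_0$ thus has simple critical points $z_i$ near $a_i$. At each order in the fillings, $\rho$ is a rational function which vanishes at infinity and has poles only at the $z_i$. Since $\CV-\CV_0=O(\mu)$, the loop equation determines it from the lower orders up to simple poles, and the periods fix their residues. The solution is therefore unique, and the gauge theory moments $\mu_k(\psi)$ are the planar moments of (\ref{MM}) at the fillings $\CS_i(\psi)$.

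It remains to fix $(u,J)$. In the planar limit, the derivative of $F$ with respect to a parameter of $A$ is the derivative of $A$, evaluated on the planar moments. Hence (\ref{u}) and (\ref{J}) are the conditions that
\begin{equation}
G(u,J)=\int d^2\psi\,F(\CS;u,J)-\sum_kJ_ku_k\label{G}
\end{equation}
be stationary in $J_k$ and $u_k$ respectively.

Let us check that these conditions have a unique solution. The logarithms of $S_i$ in $G$ do not depend on $(u,J)$. The remaining part of $G$ at $S_i=w_{\alpha i}=0$ is the critical value, with respect to the $z_i$, of
\begin{equation}
\sum_iN_i\CV_0(z_i)-\sum_kJ_ku_k .\label{G0}
\end{equation}
If we eliminate $(u,J)$ from (\ref{G0}) first, the $J_k$ act as Lagrange multipliers and we are left with $W$ as a function of the eigenvalues $z_i$. By nondegeneracy, the Hessian of (\ref{G0}) in $(z,u,J)$ is invertible, and so is its block $N_iV''(a_i)\delta_{ij}$. The Hessian of $G$ is the corresponding Schur complement and is invertible too. There is thus exactly one stationary point which is a power series starting from (\ref{cl}). We denote its value by $G_*$.

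For any coupling $c$ in $f$, stationarity and (\ref{key}) give
\begin{equation}
\frac{\partial G_*}{\partial c}=\int d^2\psi\,\frac{\partial A}{\partial c}=\Big\langle\frac{\partial L}{\partial c}\Big\rangle=\frac{\partial W_{eff}}{\partial c}.
\end{equation}
So $W_{eff}-G_*$ is constant along any family of prepotentials and nondegenerate vacua with fixed $N_i$. Let us bound the degree of $f$ by some number not smaller than $r+2$. For distinct $a_i$, the equations $V'(a_i)=0$ are $r$ independent linear conditions on $f$. The pairs $(a_i,f)$ form a vector bundle over a connected base, in which the degenerate pairs are a proper algebraic subset. Every nondegenerate pair can therefore be connected to one with $f=\Tr h(\Phi)$.

For such a single trace, $f$ is linear in the $p_k$, and $A=g_s\tr h'(X)+\sum_kJ_k\mu_k$ depends on neither $u$ nor $\kappa$. Then $J=0$ and $G_*$ is the Dijkgraaf-Vafa expression. On the gauge theory side, (\ref{loop0}) at $\psi=0$ reads $R^2=[h''R]_-$ with $R(z)=\CR(z,0)$. The left hand side has no $1/z$ term, so
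\begin{equation}
\frac{\partial W_{eff}}{\partial\kappa}=\langle\CO\rangle=\oint_\infty\frac{dz}{2\pi i}\,h''(z)R(z)=0 .\label{single}
\end{equation}
We may then set $\kappa=0$, where the relation of \cite{DV,CDSW} gives $W_{eff}-G_*=\tau_0S$.

We conclude that, for every polynomial prepotential and every nondegenerate vacuum,
\begin{equation}
\boxed{\;W_{eff}=\tau_0S+\ext_{u,J}\Big[\sum_iN_i\frac{\partial F}{\partial S_i}-\sum_{i,j}\frac{\partial^2F}{\partial S_i\partial S_j}w_{1i}w_{2j}-\sum_kJ_ku_k\Big]\;}\label{main}
\end{equation}
where $F(S_i;u,J)$ is the planar free energy of the matrix model with the action (\ref{A}). The $S_i$ derivatives are taken at fixed $(u,J)$, and the extremum is the one connected to (\ref{cl}). The formula is exact in $1/m$. As $m\to\infty$, the finite difference in (\ref{A}) becomes a derivative and the matrix model becomes single trace. We then recover the prescription of \cite{multi} for the superpotential $Df$.

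Let us draw two consequences. First, the shift $\lambda_\alpha\to\lambda_\alpha+\zeta_\alpha{\bf 1}$ acts on $\CS_i(\psi)$ as a translation of $\psi$, which leaves (\ref{G}) invariant. \emph{The overall $U(1)$ decouples from $W_{eff}-\tau_0S$ for every prepotential and every $m$.}

Second, (\ref{single}) confirms the observation of \cite{DGN,ABSV} that a single trace gives no deformation. To compare with \cite{IM1,IM2}, let $W=\sum_{k\ge2}\tilde g_k\Tr\Phi^k/k!$ with $\tilde g_k=mg_k$. The correction given in \cite{IM2} is
\begin{equation}
\kappa\Big(\tilde g_2v_1+\frac{\tilde g_3}{2}v_2+\sum_{k\ge3}\frac{\tilde g_{k+1}}{k!}v_k\Big),
\end{equation}
which is $\kappa$ times the vanishing integral (\ref{single}). The second term is the propagator correction of \cite{IM1}, and the sum is the contribution of their type II vertices. The first term comes from the tadpole $\kappa\tilde g_2\Tr\lambda_1\lambda_2\Phi$, which is discarded in \cite{IM1} and taken to vanish in \cite{IM2}. It does not vanish. At lowest order $v_1=-\tilde g_3S^2/2\tilde g_2^2$ and $v_2=S^2/\tilde g_2$, and the first two terms cancel. Removing this tadpole by a source changes the gauge kinetic function at fixed $W$, so that the two no longer derive from the same prepotential. This is the origin of both the deformation and the $U(1)$ coupling found in \cite{IM1}.

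%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example}

Let $\phi=\Phi-(p_1/N){\bf 1}$ be the traceless part of $\Phi$, and take
\begin{equation}
f=\frac M6\Tr\Phi^3+\frac b2\,(\Tr\phi^2)^2 .
\end{equation}
As $D\phi=0$, we have $W=\frac M2\Tr\Phi^2$ for all $b$. The $\CN=1$ limit is the simplest model of \cite{DV}. We may set $w_\alpha=0$, since it is restored by $S\to S-w_1w_2/N$ in $W_{eff}-\tau_0S$.

The action (\ref{A}) does not contain $u_3$, so $J_3=0$. The mean field potential is Gaussian, with mass $M'=M+2J_2$ and some center $z_0$, and $\mu_1=Sz_0$. We put $y=u_1-\kappa S$ and linearize the square by a variable $\sigma$. Up to $S$-independent terms,
\begin{equation}
F=F_G+\ext_{z_0,\sigma}\Big[\frac{M'}2Sz_0^2+J_1Sz_0+\frac{\sigma^2}{2\kappa b}-\frac\sigma\kappa\Big(u_2-2\kappa Sz_0-\frac{y^2}N\Big)\Big],
\end{equation}
where $\partial F_G/\partial S=S\,[1-\log(S/M'\Lambda_0^2)]$ and $\Lambda_0$ is the cutoff. The two stationarity conditions are $J_1=-M'z_0-2\sigma$ and $u_2=\sigma/b+2\kappa Sz_0+y^2/N$. After differentiating $F$, we use them to trade $(J_1,u_2)$ for $(z_0,\sigma)$:
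\begin{equation}
G=N\frac{\partial F_G}{\partial S}-\frac N2M'z_0^2+z_0(M'y+\kappa MS)-\frac{J_2y^2}N+\sigma\Big(2\kappa S-\frac{J_2}b\Big).
\end{equation}
The $\sigma$ equation gives $J_2=2\kappa bS$. Eliminating $z_0$ and $y$, we obtain
\begin{equation}
W_{eff}=\tau_0S+NS\Big[1-\log\frac{S}{(M+4\kappa bS)\Lambda_0^2}\Big]-\frac{2\kappa^3bMS^3}{N(M+4\kappa bS)} .\label{example}
\end{equation}

This can be checked without the matrix model. At $w_\alpha=0$ the fermionic traces have no expectation value and drop out by factorization. With $\Phi=x{\bf 1}+\phi$, we are left with
\[
L=\tau_0S+\frac{MN}2x^2+\kappa MSx+\frac{M+4\kappa bS}2\Tr\phi^2+\kappa M\Tr\phi\lambda_1\lambda_2 .
\]
The determinant of $\phi$ gives the mass dependence of the logarithm. Completing the squares, with $\Tr(\lambda_1\lambda_2-S/N)^2=-S^2/N$, gives the last term of (\ref{example}).

Eq.~(\ref{example}) contains arbitrarily high powers of $1/m$, and the deformation survives on shell. With $\Lambda^3=M\Lambda_0^2e^{\tau_0/N}$ and $\omega^N=1$, the vacuum values are
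\begin{equation}
W_{eff}=N\Lambda^3\omega+\frac{4\kappa bN}{M}\Lambda^6\omega^2+O(\Lambda^9).
\end{equation}
For $N\ge3$, the second term cannot be absorbed into $\Lambda$ or into an additive constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prepotentials which preserve the Dijkgraaf-Vafa relation}

Adding a multiple of $\Tr\phi^2$ to $f$ leaves $W$ unchanged and only shifts the bare $SU(N)$ coupling. We call a vacuum \emph{undeformed} if, after such an addition, its $W_{eff}$ is independent of $\kappa$ at fixed $f$ and $\tau_0$.

This property is insensitive to the normalization of the overall $U(1)$ multiplet, under which nothing is charged. Indeed, let $\Phi'=\Phi+s(\Tr\Phi){\bf 1}$ and $\lambda'=\lambda+s(\Tr\lambda){\bf 1}$ with $1+Ns\ne0$. In the new variables, $W+\kappa\CO$ has the same form with $(f,\kappa)$ replaced by $((1+Ns)f,\kappa/(1+Ns))$, and the change of $(S_i,w_{\alpha i})$ does not involve $\kappa$. By (\ref{single}), all nondegenerate vacua are therefore undeformed if
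\begin{equation}
\CF=\Tr h\big(\Phi+s(\Tr\Phi){\bf 1}\big)+(\text{quadratic in }\Phi),\qquad 1+Ns\neq0 .\label{rigid}
\end{equation}

Let us show the converse. We take $\CF$ of degree $n+2\ge3$ in $\Phi$, with a nonzero coefficient of $\Tr\Phi^{n+2}$. This is the prepotential of \cite{IM1}, supplemented by arbitrary multi-trace terms of degree at most $n+2$. Suppose that one nondegenerate vacuum with $n$ distinct eigenvalues is undeformed, and include the required multiple of $\Tr\phi^2$ in $f$. Since $\deg V'\le n$, $V'$ is a nonzero multiple of $\prod_i(z-a_i)$. We assign weight $1$ to $S_i$ and weight $1/2$ to $w_{\alpha i}$.

At lowest weight, $v_k=\sum_iS_ia_i^k$ and $\chi_{\alpha,k}=\sum_iw_{\alpha i}a_i^k$. Eq.~(\ref{O}) then gives
\begin{equation}
\frac{\partial W_{eff}}{\partial\kappa}=\sum_iC(a_i)S_i+\sum_{i,j}B(a_i,a_j)w_{1i}w_{2j}+(\text{weight}\ge2),
\end{equation}
where
\[
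C(z)=\sum_kk(k-1)f_k(p^{cl})z^{k-2},\qquad B(x,y)=\sum_{k,l}kl\,f_{kl}(p^{cl})x^{k-1}y^{l-1}.
\]
Hence $C(a_i)=B(a_i,a_j)=0$. The polynomial $C$ has degree exactly $n$, so $C=\gamma V'$ with $\gamma\ne0$. The symmetric polynomial $B$ has total degree at most $n$. For a suitable constant $\beta$, the difference $B-\beta(V'(x)+V'(y))$ has degree less than $n$ in each variable. It vanishes on the $n\times n$ grid $(a_i,a_j)$ and is therefore zero. Finally, (\ref{V}) says that $V'(z)=C(z)+\sum_jN_jB(z,a_j)$, which gives $\gamma+N\beta=1$.

For comparison, the function $f^{(0)}=\Tr h(\Phi+sp_1{\bf 1})$ has
\begin{equation}
C^{(0)}(z)=h''(z+sp_1^{cl}),\qquad
B^{(0)}(x,y)=s\big(C^{(0)}(x)+C^{(0)}(y)\big)+s^2\sum_iN_iC^{(0)}(a_i).
\end{equation}
We choose $h''(z+sp_1^{cl})=\gamma V'(z)$ and $s=\beta/\gamma$, for which $1+Ns=1/\gamma\neq0$. Then $C^{(0)}=C$ and $B^{(0)}=B$. The two integration constants in $h$ let us match $f$ and $f_1$ at $p^{cl}$ as well. After rescaling the $U(1)$, we may thus assume that
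\begin{equation}
f=\Tr h(\Phi)+Q(p-p^{cl}),\qquad h''=V',
\end{equation}
where $Q$ vanishes at least to third order at the origin. Each monomial of $Q$ has at least three factors and degree at most $n+2$ in $\Phi$, so $Q$ involves only $p_1,\dots,p_n$. Suppose that $Q\ne0$, and let $Q_q$ be its lowest homogeneous part, of order $q\ge3$ in $p-p^{cl}$.

We evaluate (\ref{main}) at the lowest weight at which $Q$ contributes. The $u_k$ with $k>n$ only impose $J_k=0$. For $k\le n$, we give weight $1$ to $J_k$ and to $\delta u_k=u_k-p_k^{cl}$, and define the $n\times n$ matrices
\begin{equation}
E_{ki}=ka_i^{k-1},\qquad K_{kl}=\sum_i\frac{N_iE_{ki}E_{li}}{V''(a_i)} .
\end{equation}
Both are invertible because the $a_i$ are distinct. We write $\hat S_k=\sum_iE_{ki}S_i$, and likewise $\hat N_k$ and $\hat w_{\alpha k}$.

The planar moments obey $k\mu_{k-1}=\hat S_k+(\text{weight}\ge2)$. Thus $Q$ changes $F$ by $[Q_q(\delta u)-Q_q(\delta u-\kappa\hat S)]/\kappa$, up to terms of weight above $q$. Terms of second order in $Q$ have weight at least $2q-1$, since $Q$ shifts $\CV$ at weight $q-1$ and the response of the moments is $O(S)$. The $\psi$ integral lowers the weight by one. With $y=\delta u-\kappa\hat S$, we find $G=G_0+\Gamma(y)+(\text{weight}\ge q)$, where
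\begin{align}
G_0&=W_{DV}+J\cdot(\Delta-\delta u)-\tfrac12J\cdot KJ+(\text{weight}\ge3),\\
\Gamma(y)&=\sum_k\hat N_k\,\partial_kQ_q(y)+\kappa\sum_{k,l}\hat w_{1k}\hat w_{2l}\,\partial_k\partial_lQ_q(y).
\end{align}
Here $G_0$ is the function (\ref{G}) for $Q=0$, with extremal value $W_{DV}$, and $\Delta$ is the weight one part of $\delta u$ at that extremum. None of these three depends on $\kappa$. There are two cases, which we consider in turn.

If $q\ge4$, first order perturbation theory around the extremum of $G_0$ suffices, since the second order has weight at least $2(q-2)\ge q$. The weight $q-1$ part of $G_*-W_{DV}$ is $\Gamma(\Delta-\kappa\hat S)$. Its coefficient of $\kappa^{q-1}$ is
\begin{equation}
(-1)^{q-1}\Big[\sum_k\hat N_k\,\partial_kQ_q(\hat S)-\sum_{k,l}\hat w_{1k}\hat w_{2l}\,\partial_k\partial_lQ_q(\hat S)\Big].
\end{equation}
The $\hat S_k$ and $\hat w_{\alpha k}$ are independent variables, and the Hessian of $Q_q$ is not zero. This coefficient does not vanish, contrary to our assumption.

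If $q=3$, we have $\Gamma=\frac12y\cdot Hy+\kappa\,\nu\cdot y$, where
\[
H_{kl}=\sum_j\hat N_j\,\partial_j\partial_k\partial_lQ_3,\qquad
\nu_j=\sum_{k,l}\hat w_{1k}\hat w_{2l}\,\partial_j\partial_k\partial_lQ_3 .
\]
Eliminating $J$, the weight two part of $G_*-W_{DV}$ is the extremum over $y$ of
\[
\tfrac12(y+\kappa\hat S-\Delta)\cdot K^{-1}(y+\kappa\hat S-\Delta)+\Gamma(y).
\]
The matrix $K^{-1}+H$ is invertible by nondegeneracy, and the coefficient of $\kappa^2$ is
\begin{equation}
\tfrac12\hat S\cdot K^{-1}\hat S-\tfrac12(K^{-1}\hat S+\nu)\cdot(K^{-1}+H)^{-1}(K^{-1}\hat S+\nu).
\end{equation}
The terms quadratic in $\hat S$ cancel only if $H=0$. The term linear in $\hat S$ is then $-\hat S\cdot\nu$, which vanishes only if $Q_3=0$. This is again a contradiction.

Hence $Q=0$, and we have shown the following. \emph{Let $\CF$ have degree $n+2$ and contain $\Tr\Phi^{n+2}$. A nondegenerate vacuum with $n$ distinct eigenvalues is undeformed if and only if $\CF$ has the form (\ref{rigid}).} Since $q\le n+2$, every other such prepotential shows a deformation at or before order $1/m^{n+1}$.

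%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The WDVV equations and other gauge groups}

The Lagrangian (\ref{L}) makes sense for any gauge algebra $u(1)\oplus\mathfrak g$ with $\mathfrak g$ semisimple. Now $f$ is an invariant polynomial, $D$ is the derivative along the $u(1)$ generator ${\bf 1}$, and $\CO$ is the first expression in (\ref{O}). In the definition of an undeformed vacuum, we allow the addition of any quadratic Casimir of $\mathfrak g$.

Let us take the background $\lambda_\alpha$ in the complexified Cartan subalgebra $\mathfrak h$ of the full gauge algebra, with coordinates $a^I$. We assign $R$-charges $0,1,2,-2$ to $\Phi,\lambda,f,\kappa$. An $l$-loop term of $W_{eff}$ is homogeneous of degree $1-l$ in $f$, up to the one-loop logarithm. At order $\kappa^q$, it therefore contains $2(l+q)$ factors of $\lambda$. In particular, the terms $\kappa^q\lambda^{2q}$ are given exactly by tree diagrams. Fields outside $\mathfrak h$ are charged under the maximal torus and have no source at tree level.

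We thus have only to extremize $W(a)+\kappa f_{IJ}(a)\lambda_1^I\lambda_2^J$, where capital indices denote derivatives with respect to $a^I$. At a critical point of $W$ with invertible Hessian $\eta_{IJ}=Df_{IJ}$, the result is
\begin{gather}
W+\kappa f_{IJ}\lambda_1^I\lambda_2^J+\frac{\kappa^2}4\,\CA_{IK,JL}\,\lambda_1^I\lambda_1^K\lambda_2^J\lambda_2^L+O(\kappa^3),\label{tree}\\
\CA_{IK,JL}=f_{IJP}\,\eta^{PQ}f_{QKL}-f_{KJP}\,\eta^{PQ}f_{QIL}.\label{WDVV}
\end{gather}
The quartic term arises from the exchange of one massive chiral multiplet, and Fermi statistics antisymmetrizes it. As $\CA$ is antisymmetric in $(I,K)$ and in $(J,L)$, this term vanishes if and only if $\CA=0$. These are the WDVV equations, in the form familiar from Seiberg-Witten theory \cite{MMM}, evaluated at the vacuum. The metric is selected by the magnetic Fayet-Iliopoulos term. (For abelian models with cubic prepotentials, the elimination of the chiral multiplets is studied in \cite{FPS}.)

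Define a product on $\mathfrak h$ by $\eta(x\circ y,z)=f_{IJK}x^Iy^Jz^K$. It is commutative and has the unit ${\bf 1}$. The condition $\CA=0$ says that it is associative.

Suppose now that a vacuum with unbroken gauge group is undeformed. The Weyl group then acts by automorphisms of the associative algebra $(\mathfrak h,\circ)$, preserves $\eta$, and fixes only the multiples of ${\bf 1}$. Let $y$ be nilpotent. Its Weyl average is a nilpotent multiple of ${\bf 1}$, hence zero, and so $\eta({\bf 1},y)=0$. Since $x\circ y$ is nilpotent too, $\eta(x,y)=\eta({\bf 1},x\circ y)=0$ for all $x$. This forces $y=0$.

The algebra is therefore $\mathbb C^N$ with $N=\dim\mathfrak h$. The Weyl group permutes its $N$ primitive idempotents, and it does so transitively because there is only one invariant vector. A permutation which acts as a reflection is a transposition. A transitive group generated by transpositions is the full symmetric group, so the root system is $A_{N-1}$. We conclude that \emph{a vacuum with unbroken gauge algebra $u(1)\oplus\mathfrak g$ and invertible $\eta$ can be undeformed only if $\mathfrak g\simeq su(N)$.} For every other $\mathfrak g$, the $1/m^2$ term in (\ref{tree}) is nonzero, whatever the prepotential.

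This argument also gives a version of (\ref{rigid}) without the restriction $N\ge n$ implicit in section V. Let $f$ have degree $n+2$, and let $W$ have $n^{\dim\mathfrak h}$ critical points on $\mathfrak h$ with invertible Hessian. This is the case for a generic $U(N)$ prepotential, since it holds for a generic single trace. We use two facts from algebraic geometry. The degrees of the components of an intersection of projective hypersurfaces add up to at most the product of their degrees \cite{Fulton}. Our critical points thus exhaust the intersection $\partial_IW=0$, and none lies at infinity. By the theorem of Noether and Lasker \cite{EGH}, a form which vanishes on a reduced complete intersection lies in the ideal of the defining forms.

Suppose that all these vacua are undeformed, with a common choice of the Casimir term. By (\ref{tree}), the polynomials $f_{IJ}$, of degree at most $n$, vanish at every critical point. Hence
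\begin{equation}
f_{IJ}(a)=c_{IJ}^{\,K}\,\partial_KW(a)\label{Noether}
\end{equation}
with constant $c_{IJ}^{\,K}$. Differentiating, we see that these are the structure constants of $\circ$ at every vacuum.

One of the vacua is unbroken. Indeed, on the line $\mathbb C{\bf 1}$ the gradient of $W$ is Weyl invariant and has the single component $DW$. This has degree exactly $n$ on the line, as there is no solution at infinity, and so it has a zero. The previous argument now gives $\mathfrak g\simeq su(N)$ and a basis of idempotents. In the coordinates $a'_I$ of this basis, (\ref{Noether}) says that $f_{IJ}=0$ for $I\ne J$, and Weyl invariance gives $f=\sum_Ih(a'_I)$. The $a'_I$ are permuted in the same way as the eigenvalues $a_I$, so $a'_I\propto a_I+s\sum_Ja_J$. An invariant polynomial is determined by its restriction to $\mathfrak h$. \emph{Under this genericity condition, the absence of deformation in all vacua requires that the gauge algebra be $u(N)$ and that the prepotential, as a function of $\Phi$, have the form (\ref{rigid}).}

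%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
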